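# Finite covers of polytopes with prescribed Schläfli type and symmetry type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monson and Schulte proved that every finite abstract polytope has a finite regular cover. We show that the Schläfli type of the cover can be prescribed, subject only to the obvious divisibility condition. For every type with entries at least 3 that is neither spherical nor Euclidean, the symmetry type graph of the cover can be prescribed as well. In particular, every finite premaniplex of rank at least 3 is the symmetry type graph of a finite polytope.

## 1. Introduction

We number generators from 1. The group
$$W_\infty=\langle s_1,\dots,s_n\mid s_j^2,\ (s_js_l)^2\text{ for }|j-l|>1\rangle$$
acts on the flags of every abstract $n$-polytope, with $s_j$ changing the face of rank $j-1$. Coverings and automorphisms of polytopes correspond to equivariant maps of flag sets. A *premaniplex* is a transitive $W_\infty$-set. The *symmetry type graph* of a polytope is the premaniplex formed by the orbits of its automorphism group on flags. It is a single point exactly when the polytope is regular.

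Let $\mathbf p=(p_1,\dots,p_{n-1})$ have integer entries $p_j\ge2$. Let $W$ be the Coxeter group obtained from $W_\infty$ by adding the relators $(s_js_{j+1})^{p_j}$. A polytope has *Schläfli type* $\mathbf p$ if every $\langle s_j,s_{j+1}\rangle$-orbit has $2p_j$ flags.

For a finite polytope or premaniplex, let $q_j$ be the order of the permutation $s_js_{j+1}$. We say that its *type divides* $\mathbf p$ if $q_j\mid p_j$ for all $j$. This is necessary for it to be covered by a polytope of Schläfli type $\mathbf p$.

### Previous results

Monson and Schulte [MS] proved that every finite polytope has a finite regular cover. Each step of their construction replaces an entry $q_j$ by $\operatorname{lcm}(q_j,4)$. Pellicer's extension theorems allow any even new entry [P1]. They allow an odd one for dually bipartite polytopes [P2], which requires the preceding entry to be even. In rank 3 the monodromy group already gives a regular cover with the same entries, but in higher ranks it can fail the intersection condition [MS].

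Cunningham and Pellicer asked whether every premaniplex is a symmetry type graph, and whether a polytope can realize it ([CP, Problem 12]; see also [Le]). The strongest results I know on covers and polytopes with prescribed symmetry are these.

- Chiral polytopes exist in all ranks $n\ge3$ [P3].
- Finite orientably regular maps of non-spherical type have finite chiral covers of the same type [Jo].
- The two-orbit case is settled for maniplexes [PPT], some of which are polytopal [Mo], and for infinite polytopes [PT].
- Every finite premaniplex of rank 3 or 4 is the symmetry type graph of a finite maniplex [Le]. Polytopality and higher ranks are left open there.

### New results

**Theorem A.** *For every $\mathbf p$, every finite-index subgroup of $W$ contains a finite-index normal subgroup $N$ of $W$ such that $W/N$ is a string C-group of type $\mathbf p$. Hence a finite polytope has a finite regular cover of Schläfli type $\mathbf p$ if and only if its type divides $\mathbf p$.*

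**Theorem B.** *Suppose that all $p_j\ge3$ and that $W$ is neither finite nor affine. Let $\mathcal Q$ be a finite $n$-polytope and $\mathcal T$ a finite premaniplex of rank $n$, both of type dividing $\mathbf p$. Then infinitely many finite polytopes of Schläfli type $\mathbf p$ cover $\mathcal Q$ and have symmetry type graph $\mathcal T$.*

**Corollary.**

1. *Every Schläfli symbol with finite entries belongs to a finite regular polytope. Every symbol allowed in Theorem B belongs to infinitely many finite chiral polytopes.*
2. *For $n\ge3$, every finite $n$-polytope has finite polytopal covers with any prescribed finite premaniplex of rank $n$ as symmetry type graph.*

For (1), apply Theorem A, and then Theorem B with $\mathcal T$ the two-point set on which every $s_j$ acts nontrivially. For (2), choose each $p_j\ge7$ to be a common multiple of the corresponding entries of $\mathcal Q$ and $\mathcal T$.

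The theorem in [MS] also preserves the $k$-faces when they are all isomorphic to one regular polytope. Theorem A with $p_j=q_j$ does so when that polytope is a convex regular polytope, as in the simplicial case. I make no such claim for other faces, and I give no bound on the size of the covers.

### Method

We add one generator at a time, alternating a nonpositively curved development with a deep finite quotient, in the spirit of Januszkiewicz and Świątkowski [JS]. The use of mod 2 covers to create walls is due to Wise [Wi]. The cusp filling follows Mosher–Sageev and Fujiwara–Manning [FM].

Iterated filling is an established tool for hyperbolic groups [Wi, AGM], but $W$ is usually not hyperbolic. We get around this by carrying through the induction a family of CAT(0) cones that anticipate the generators still to be added.

## 2. Preliminaries

Write $[a,b]=\{a,\dots,b\}$, which is empty if $a>b$. If $\Gamma$ is generated by involutions $s_j$ ($j\in I$), put $\Gamma_A=\langle s_j:j\in A\rangle$.

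### Walls and sheets

A *piece* is a pair $(g,\theta)$, where $g\in\Gamma$ and the *label* $\theta$ is a generator $s_j$ or one of the symbols $f_0,\dots,f_n$.

A *cut* is a nonempty set of the form $\{(g,s_j):\epsilon(g)\ne\epsilon(gs_j)\}$, where $\epsilon:\Gamma\to\{\pm1\}$. Equivalently, it is a nonempty set of edges of the Cayley graph that every closed path crosses an even number of times.

A *wall system* is a $\Gamma$-invariant partition of the pieces $(g,s_j)$ into cuts, called *walls*. A *face* is a set $g\Gamma_{I\cap[1,j]}\times\{f_j\}$. Walls and faces are both called *sheets*.

A Coxeter group has a *standard* wall system, with one wall for each reflection. Wall systems restrict to the subgroups $\Gamma_A$. A direct product has a *product* wall system, obtained by pulling back the sign functions of both factors.

**Lemma 1.** *Let $\Gamma$ have a wall system, let $M_0\lhd\Gamma$, and let $M$ be generated by the squares of elements of $M_0$. The unions of the $M_0$-orbits of walls project to a wall system on $\Gamma/M$.*

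*Proof.* Such a union is a disjoint union of cuts, hence a cut. Its sign function is preserved up to sign by $M_0$, and so is preserved by $M$. Invariance follows from normality. ∎

### Quoted results

**(Q1)** [ARP, 2E11 and 2E16(b)] String C-groups are the automorphism groups of regular polytopes. A string group generated by involutions $s_k,\dots,s_n$ is a string C-group if $\Gamma_{[k+1,n]}$ is one and $\Gamma_{[k+1,n]}\cap\Gamma_{[k,j]}=\Gamma_{[k+1,j]}$ for all $j$.

**(Q2)** [GH] Consider a premaniplex in which no $s_j$ or $s_js_l$ ($j\ne l$) has a fixed point. Suppose that any two points in the same $\langle s_1,\dots,s_b\rangle$-orbit and the same $\langle s_a,\dots,s_n\rangle$-orbit lie in the same $\langle s_a,\dots,s_b\rangle$-orbit. Then it is the flag set of a polytope.

**(Q3)** (Moussong's lemma, [Da, Appendix I.7]) Let $B$ be a symmetric matrix with diagonal entries 1 and all other entries $\le0$. Let $O(B)$ be the set of vectors $x\ge0$ such that $B$ is positive definite on the support of $x$. With the piecewise Euclidean metric defined by $B$, the cone $O(B)$ is CAT(0).

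**(Q4)** We use the Cartan–Hadamard theorem, the link condition and Berestovskii's theorem on cones, all from [BH]. We also use two facts about a spherical polyhedral complex with finitely many shapes. It is CAT(1) if and only if geodesics of length $<\pi$ are unique [BH, II.5.4]. Each such geodesic consists of a uniformly bounded number of segments, each lying in a cell [BH, I.7.28–29].

**(Q5)** (Gromov–Haefliger, [BH, II.12.28 and III.$\mathcal G$.2.15]) Suppose that the local developments of a compact metrized simplex of finite groups are nonpositively curved. Then the local groups inject into their direct limit.

**(Q6)** Let $\Gamma$ be a hyperbolic group with a wall system whose wall stabilizers are quasiconvex. Suppose that the number of walls separating $1$ from $g$ tends to infinity with $|g|$. Then $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex [Sa, HrW]. It is therefore virtually compact special and residually finite, and its quasiconvex subgroups are separable [Ag, HaW].

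**(Q7)** ([Ol, §3], [Hu, §5]) Let $M$ be a non-elementary subgroup of a hyperbolic group $\Gamma$ that normalizes no nontrivial finite subgroup of $\Gamma$. Then $M$ contains an element $x$ of infinite order such that $gx^ag^{-1}=x^b$, with $g\in\Gamma$ and $a,b\ne0$, forces $g\in\langle x\rangle$.

**(Q8)** (Omnipotence, [Wi], [Sh, Corollary 1.3]) Let $x_1,\dots,x_l$ be elements of infinite order in a virtually compact special hyperbolic group, no two of which have conjugate nonzero powers. There is an integer $c>0$ such that, for all positive integers $r_1,\dots,r_l$, some finite quotient gives each $x_i$ order $cr_i$.

## 3. The inductive statement

From now on all $p_j\ge3$, unless stated otherwise.

The cosine matrix of $W$ is tridiagonal, with diagonal entries 1 and adjacent entries $-\cos(\pi/p_j)$. Let $B^i$ be its restriction to $[i,n]$, with the entries $(i,i+1)$ and $(i+1,i)$ multiplied by $\sqrt{1-\tau^2}$. Fix $\tau\in(0,1)$ so small that
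$$B^i\text{ is positive definite on }[i,m]\iff W_{[i,m]}\text{ is finite or affine.}\tag{1}$$
This is possible. Negative eigenvalues persist for small $\tau$. In the finite and affine cases, the perturbed matrix is a convex combination of the positive semidefinite cosine matrix and the positive definite matrix with those two entries set to zero.

For $i\le k\le n$ and $t\ge0$, define the *chamber*
$$D=D^i_k(t)=\{x\in O(B^i):\ (B^ix)_k\le t,\ \ (B^ix)_j\le0\text{ for }j>k\}.$$
Put $D^i_{n+1}(t)=O(B^i)$. Let $A(x)\subseteq[k,n]$ be the set of indices whose inequality is an equality at $x$. Define
$$D[s_j]=\{x\in D:j\in A(x)\},\qquad D[f_j]=\{x\in D:x_l=0\text{ for all }l>j\}.$$
We call $D[s_j]$ a *mirror*.

For a quotient $\Gamma$ of $W_{[k,n]}$, let
$$X^i_k(\Gamma,t)=(\Gamma\times D)/\!\sim,\qquad (g,x)\sim(gh,x)\ \text{ for }h\in\Gamma_{A(x)},$$
with its length metric. A sheet $\omega$ has the *realization* $|\omega|=\bigcup_{(g,\theta)\in\omega}gD[\theta]$. We call $\omega$ convex if $|\omega|$ is convex.

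When $t=0$, the space is the Euclidean cone over a spherical complex with finitely many shapes. Realizations of sheets are then cones over subcomplexes.

**Proposition 2.** *Let $G$ be a finite quotient of $W$. For each $k\in[1,n+1]$ there is a finite quotient $H^k$ of $W_{[k,n]}$ that covers $G_{[k,n]}$ and has a wall system with the following properties.*

**(a)** *$H^k$ is a string C-group of type $(p_k,\dots,p_{n-1})$, and $H^k_{[j+1,n]}\cap s_jH^k_{[j+1,n]}s_j=H^k_{[j+2,n]}$ for $j\in[k,n]$.*

**(b)** *If $W_{[k,m]}$ is finite, then $W_{[k,m]}\times H^k_{[m+2,n]}$ embeds naturally in $H^k$. The wall system restricts on it to the product of the standard system and the restricted system on $H^k_{[m+2,n]}$.*

**(c)** *For every $i<k$, the cone $X^i_k(H^k,0)$ is CAT(0), and all sheets are convex in it.*

*Deduction of Theorem A.* Let $G$ be the quotient of $W$ by the core of the given subgroup. If all $p_j\ge3$, take $W/N=H^1$. If $p_j=2$, then $W=W_{[1,j]}\times W_{[j+1,n]}$. By induction on $n$, take the direct product of string C-groups covering $G_{[1,j]}$ and $G_{[j+1,n]}$. The statement about polytopes follows by applying this to a flag stabilizer. ∎

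We prove Proposition 2 by downward induction on $k$.

For $k=n+1$ the group is trivial, and the cones $O(B^i)$ are CAT(0) by (Q3). To see that $D[f_j]$ is convex, double $O(B^i)$ along it. The double is $O(B')$, where $B'$ has two copies of each index greater than $j$, with entry $-1$ between indices from different copies. It is CAT(0) by (Q3), and $D[f_j]$ is the fixed set of the isometry exchanging the halves. So $D[f_j]$ is convex in the double, and hence in $O(B^i)$.

## 4. The inductive step

Let $k\le n$, and suppose that $H=H^{k+1}$ has been constructed. Let $E$ be obtained from $H$ by adjoining $s_k$, subject only to the Coxeter relations involving $s_k$. It covers $G_{[k,n]}$. The group $H^k$ will be a finite quotient of $E$.

### 4.1. Three kinds of chamber

Let $D=D^i_k(t)$ with $i\le k$ and $t>0$, and write $B=B^i$. Let $x\in D$ have support $T$. No maximal interval $J$ of $T$ lies in $[k+1,n]$, since otherwise
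$$0<B(x|_J,x|_J)=\sum_{j\in J}x_j(Bx)_j\le0.$$
Also, for $j\notin T$ we have $(Bx)_j\le0$, with equality exactly when $j$ is not adjacent to $T$. So for some $m\ge k-1$,
$$T\cap[k,n]=[k,m],\qquad A(x)=A_1\sqcup[m+2,n],\qquad A_1\subseteq[k,m].\tag{2}$$

If $B$ is positive definite on $[k,m]$, let $z_m$ be the vector supported on $[k,m]$ at which the inequalities indexed by $[k,m]$ are equalities. The inverse of $B|_{[k,m]}$ has positive entries. Hence $z_m\in D$ and $A(z_m)=[k,n]\setminus\{m+1\}$. In particular $z_{k-1}=0$ and $z_k=te_k$, where $e_j$ denotes a standard basis vector.

**Euclidean chambers.** These are the $D^i_k(t)$ with $i<k$ and $t>0$, metrized as in Section 3.

**The hyperbolic chamber.** Take $i=k$ and $t=\tau$. Let $d$ be maximal such that $W_{[k,d]}$ is finite or affine. By (1) and (2), $D\subset\mathbb R^{[k,d]}$. Consider $x_d\ge0$ together with the inequalities indexed by $[k,d]$. Each of $z_{k-1},\dots,z_d$ makes a different one of these strict, and all the others equalities. So $D$ is the simplex with these vertices.

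Adjoin to $(\mathbb R^{[k,d]},B)$ an orthogonal vector $v$ of square $-1$. Metrize $D$ through the Klein model, sending $x$ to the line through $v+x$. The facets $D[s_k],\dots,D[s_d]$ have unit normals
$$\frac{e_k+\tau v}{\sqrt{1-\tau^2}},\quad e_{k+1},\ \dots,\ e_d.$$
Their Gram matrix is the unperturbed cosine matrix. Thus $z_m$ is an ordinary point when $W_{[k,m]}$ is finite. If $W_{[k,d]}$ is affine, then $z_d$ is an ideal point, and we delete it.

**The filled chamber.** If $W_{[k,d]}$ is finite, this is the hyperbolic chamber, and we put $\bar E=E$.

Otherwise $W_{[k,d]}$ has type $\tilde C$, $\tilde G_2$ or $\tilde F_4$. It acts on a Euclidean space $\mathbb E$, with fundamental simplex $\Delta$ and translation lattice $\Lambda$. There are affine coordinates $\xi_l$ in which $\Lambda$ is the integer lattice and all hyperplanes $\xi_l\in\mathbb Z$ are reflection hyperplanes. For $\tilde C$, use the usual coordinates. For the other two types use the simple roots, since the coroot and coweight lattices coincide.

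The cusp of $D$ is $(-\infty,0]\times\Delta$, with metric $dr^2+e^{2r}d\xi^2$. Choose, in order:

- any depth $r_0<0$;
- a number $a\in(0,e^{r_0}/2)$ so small that, in the metric of $\mathbb E$ scaled by $a$, points whose coordinates all differ by at most 1 are at distance $<\pi$;
- any integer $\nu$ so large that, in the scaled metric, nonzero vectors of $2\nu\Lambda$ have length $\ge2\pi$, and distinct $\nu\Lambda$-translates of a reflection hyperplane are at distance $\ge\pi$.

Put $r_1=r_0-2$. By convex interpolation there is a smooth function $\varphi$ on $[r_1,0]$ that equals $a\sinh(r-r_1)$ near $r_1$, equals $e^r$ on $[r_0,0]$, and has $\varphi',\varphi''>0$ on $(r_1,0]$. Replace the cusp by $[r_1,0]\times\Delta$ with metric $dr^2+\varphi^2d\xi^2$. The end $r=r_1$ collapses to a single *cone point*, which takes the place of $z_d$. Put $\bar E=E/\langle\!\langle2\nu\Lambda\rangle\!\rangle$.

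### 4.2. Local geometry

For $x$ as in (2), define the finite *local group*
$$\Gamma_x=W_{A_1}\times H_{[m+2,n]},$$
with its product wall system. At the cone point use $(W_{[k,d]}/2\nu\Lambda)\times H_{[d+2,n]}$, where the first factor has the wall system given by Lemma 1 with $M_0=\nu\Lambda$.

A *local sheet at $x$* is a sheet of $\Gamma_x$ whose labels $\theta$ satisfy $x\in D[\theta]$. We use the same term for translates of such sheets. For $y$ near $x$ we have the following compatibility.

> **(∗)** $\Gamma_y$ embeds naturally in $\Gamma_x$, and each local sheet at $x$ meets each coset of $\Gamma_y$ in a single sheet or not at all.

Indeed, the index $m'$ attached to $y$ by (2) satisfies $m'\ge m$, and $W_{[k+1,m']}$ is finite. So (∗) follows from (a) and from (b) for $H$ and the interval $[k+1,m']$. At the cone point, use that finite subgroups contain no nontrivial translation and that distinct parallel hyperplanes are disjoint.

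In the same way, every local group except that of the cone point lies, with its wall system, in one of the groups
$$V_m=\Gamma_{z_m}=W_{[k,m]}\times H_{[m+2,n]}\qquad(m\ge k-1,\ W_{[k,m]}\text{ finite}).$$
These groups occur in every chamber, and $V_{k-1}=H$.

The *local development* at $x$ is $(\Gamma_x\times U)/\!\sim$, where $U$ is a small neighbourhood of $x$.

**Lemma 3.** *The local developments have curvature $\le0$ for Euclidean chambers, $\le-1$ for the hyperbolic chamber, and $\le-\kappa$ for the filled chamber, for some $\kappa>0$. Local sheets are locally convex.*

*Proof.* First suppose that $x$ is outside the modified cusp. Split tangent vectors at $x$ into components tangent and normal to the subspace of vectors supported on $T$. The inequalities indexed by $A_1$ involve only the tangent component. The other conditions that are active at $x$ involve only the normal component. In both the Euclidean and the hyperbolic metric, the normal space in each cell is the $B$-orthogonal complement of $\mathbb R^T$.

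The finite reflection group $W_{A_1}$ unfolds the tangent factor to a whole Euclidean space. So the tangent cone of the local development is an orthogonal product
$$\mathbb R^T\times Z,\tag{3}$$
where $W_{A_1}$ acts on the first factor and $H_{[m+2,n]}$ on the second.

The point $x$ also lies in $D^i_{k+1}(0)$. By (b), the same computation, with $A_1\setminus\{k\}$ in place of $A_1$, shows that (3) is the tangent cone of $X^i_{k+1}(H,0)$ at $x$. It is CAT(0) by (c).

A wall coming from $W_{A_1}$ has tangent cone (hyperplane)$\,\times Z$, which is convex. Every other local sheet has tangent cone $\mathbb R^T\times Z'$, where $Z'$ comes from a sheet of $H_{[m+2,n]}$. By (a) and (b), this is also the tangent cone of a sheet of $H$, so it is convex by (c). The link condition now gives the lemma at $x$.

In the modified cusp, the factor $H_{[d+2,n]}$ acts trivially, and the development is a warped product over the torus $\mathbb E/2\nu\Lambda$. Its sectional curvatures lie between $-\varphi''/\varphi$ and $-(\varphi'/\varphi)^2$, so they have a negative upper bound. Near the cone point it is the hyperbolic cone over a flat torus of systole $\ge2\pi$, and so is CAT($-1$).

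Away from the cone point, each local sheet there is a whole neighbourhood or the fixed set of a reflection. At the cone point, it is a whole neighbourhood or the cone over parallel subtori. Their union is $\pi$-convex by the choice of $\nu$. ∎

### 4.3. Global geometry

Write $X_t=X^i_k(E,t)$ for the space built from a Euclidean chamber. Let $Y$ be built in the same way from $E$ and the hyperbolic chamber, and $\bar Y$ from $\bar E$ and the filled chamber. Let $o=[1,0]$ be the base vertex.

**Lemma 4.** *The local groups embed in $E$, respectively $\bar E$. The spaces $X_t$ ($t>0$), $Y$ and $\bar Y$ are CAT(0), CAT($-1$) and CAT($-\kappa$). The groups $E$ and $\bar E$ have wall systems such that, in each of these spaces, every sheet is convex and contains at most one local sheet at each point.*

*Proof.* The local groups over the filled chamber form a simplex of groups. Every defining relation of $\bar E$ holds in one of them, so their direct limit is $\bar E$. By Lemma 3 and (Q5), they embed in $\bar E$. Hence the $V_m$ embed in $E$ too. All three spaces are therefore complete and locally isometric to their local developments.

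They are also simply connected. The chambers are contractible. The mirrors are connected, being faces of a simplex or star-shaped about $0$ or $te_k$. Lift the chamber to the universal cover, and lift each $s_j$ so that it fixes the lifted mirror. These lifts satisfy the relations of every local group, so they define an action of $E$, respectively $\bar E$. This action gives a section of the covering. The curvature assertions now follow from the Cartan–Hadamard theorem.

Define walls as the classes of the equivalence relation generated by all translates of walls of local groups. For $E$, this relation is generated by the walls of the $V_m$, so it does not depend on the chamber. A class meets each coset of a local group in a union of cuts. So every relator loop crosses it an even number of times, and it is a cut.

Let $\omega$ be a sheet. Form a space $\hat\omega$ from disjoint copies of the sets $gD[\theta]$, for $(g,\theta)\in\omega$. Glue two copies at a common point exactly when their pieces lie in one local sheet at that point.

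This space is connected. For walls, this is the definition. For a face with label $f_j$, it holds because $E_{[k,j]}$ is generated by generators active at the points $0$ and, if $j\ge k$, $z_k$ of $D[f_j]$.

By (∗), the map $\hat\omega\to|\omega|$ is locally an embedding onto a local sheet. So $\hat\omega$ is complete, and by Lemma 3 it is locally isometrically immersed. Such an immersion into a CAT(0) space is an isometric embedding [BH, II.4.14]. This proves both assertions about sheets. ∎

We record three consequences for $E$.

**(E1)** The wall system of $E$ restricts to the product system on each $V_m$.

**(E2)** $H\cap E_{[k,j]}=H_{[k+1,j]}$ for all $j$.

**(E3)** $H\cap s_kHs_k=H_{[k+2,n]}$.

The first two express uniqueness of local sheets at $z_m$ and at $o$. For (E3), the face $\langle s_k\rangle\times\{f_k\}$ is realized in $Y$ by a convex arc from $o$ to $s_ko$. An element of $H\cap s_kHs_k$ fixes both ends. It therefore fixes the point $\frac\tau2e_k$, whose stabilizer is $H_{[k+2,n]}$.

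### 4.4. Separability

**Lemma 5.** *The group $\bar E$ is hyperbolic and virtually compact special, and its sheet stabilizers are separable.*

*Proof.* The group acts properly and cocompactly on $\bar Y$, so it is hyperbolic. Two pieces of a sheet with the same label differ by an element of the sheet's stabilizer. That stabilizer therefore acts cocompactly on a convex set, and is quasiconvex. By (Q6), it remains to count separating walls.

The sign function of a wall $\omega$ defines a locally constant function on $\bar Y\setminus|\omega|$. Let $\gamma$ be the geodesic from $o$ to $go$. Say that $\gamma$ *crosses* $\omega$ at an interior point if that point is isolated in $\gamma\cap|\omega|$ and the sign changes there. By convexity, $\gamma$ then meets $|\omega|$ nowhere else. So $\omega$ separates $1$ from $g$, and distinct crossing points give distinct walls. By Lemma 4, a crossing can be detected using a local wall.

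There is a crossing at every cone point in the interior of $\gamma$. The two directions of $\gamma$ there are at distance $\ge\pi$ in the torus. By the choice of $a$, some coordinate $\xi_l\in\mathbb R/2\nu\mathbb Z$ differs between them by more than 1. Hence some wall $\xi_l\equiv b\pmod\nu$, with $b\in\mathbb Z$, strictly separates them.

At any other interior point, the tangent cone has the form (3), with $Z$ a point if we are in the modified cusp. The two directions of $\gamma$ have opposite components $\pm u$ in the first factor. If there is no crossing, then $u$ lies in every reflection hyperplane of $W_{A_1}$. In that case $W_{A_1}$ fixes $\gamma$ near this point.

Call the compact sets $g'HD$ *stars*. Suppose that a non-crossing point of $\gamma$ lies in a star. Translate so that the point is $[1,x]$ and the star is $HD$. Nearby points of $\gamma$ have the form $[wh,y]$, with $w\in W_{A_1}$ and $h\in H$. They are fixed by $w$, so they equal $[h,y]\in HD$.

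Thus a star meets a crossing-free open subsegment of $\gamma$ in a set that is open and closed. Every such subsegment lies in one star, and so has bounded length. The number of crossings therefore tends to infinity with the length of $\gamma$. ∎

**Lemma 6.** *For every $L$, there is a finite-index normal subgroup $M_0$ of $E$, contained in the kernel of $E\to G$, such that:*

1. *$M_0$ has no nontrivial element of word length $\le L$;*
2. *distinct sheets in one $M_0$-orbit never contain pieces $(g,\theta)$ and $(g',\theta')$ with $|g^{-1}g'|\le L$.*

*Proof.* Let $\Omega$ be the finite set of sheets of $E$ containing a piece $(g,\theta)$ with $|g|\le L$. Choose an open ball $\mathcal B\subset Y$ about $o$ that meets $gD[\theta]$ for all these pieces. In particular it contains each such point $go$, since $D[f_0]=\{0\}$.

Choose the filling so deep that it does not affect the projection of $\mathcal B$ to $D$. The natural map $\mathcal B\to\bar Y$ is then a local isometry on a convex set, hence an isometric embedding. Since $H$ embeds in $\bar E$, no nontrivial element of length $\le L$ dies in $\bar E$.

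Each sheet of $E$ maps into a sheet of $\bar E$. We claim that this map is injective on $\Omega$. Suppose that $\omega,\omega'\in\Omega$ map into $\bar\omega$. Choose a piece of each, and a point of $\mathcal B$ on each of these two pieces. The geodesic between the points maps into $|\bar\omega|$, by convexity.

By Lemma 4, the images of the two pieces are joined by a chain of pieces of $\bar\omega$ along this geodesic, with consecutive pieces in a common local sheet. The local groups of $Y$ and $\bar Y$ agree along the geodesic. So the chain lifts to a chain between the two original pieces, and $\omega=\omega'$.

For distinct sheets $\bar\omega,\bar\omega'$, the set $\{g\in\bar E:g\bar\omega=\bar\omega'\}$ is empty or a nontrivial coset of a separable subgroup. By Lemma 5, some finite-index normal subgroup of $\bar E$ avoids the finitely many such sets arising from $\Omega$. We may also make it avoid the nontrivial elements of length $\le L$. Let $M_0$ be its preimage in $E$, intersected with the kernel of $E\to G$. By normality it suffices to check the second property when $g=1$, and there it holds by construction. ∎

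### 4.5. Passing to the cone

Fix $i<k$. Write $B=B^i$ and $D(t)=D^i_k(t)$.

**Lemma 7.** *The cone $X_0=X^i_k(E,0)$ is CAT(0), and all sheets of $E$ are convex in it.*

*Proof.* For $x\in D(t)$, consider the compact set $\{y\in D(0):y\le x\}$. It contains $0$. It is closed under coordinatewise maximum, because the off-diagonal entries of $B$ are $\le0$. Let $y=\rho(x)$ be its largest element.

If $y_j<x_j$, then $j\ge k$ and $(By)_j=0$, since otherwise $y_j$ could be increased. Consequently $B(x-y,y'-y)\le0$ for every $y'\in D(0)$. So on each orthant of $O(B)$, the map $\rho$ is nearest-point projection to the convex cone that $D(0)$ cuts out of that orthant. It is thus a 1-Lipschitz retraction $D(t)\to D(0)$.

It maps $D(t)[\theta]$ into $D(0)[\theta]$ for every label. This is clear for $f_j$. If $x\in D(t)[s_j]$, then either $y_j<x_j$, or $y_j=x_j$ and $(By)_j\ge(Bx)_j\ge0$. In both cases $(By)_j=0$. Hence $\rho$ induces a 1-Lipschitz map $X_t\to X_0$ that preserves realizations of sheets.

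Let $\delta_t$ be the pseudometric that $X_t$ induces on $E\times D(0)$. We have shown that $\delta_0\le\delta_t$.

Conversely, a piecewise linear path in $X_0$ consists of segments in chambers and finitely many jumps $(g,x)\to(gs_j,x)$, with $x\in D(0)[s_j]$. A jump with $j>k$ costs nothing in $X_t$. If $j=k$, then either $k$ is in the support of $x$ or it is not adjacent to the support. In both cases $x+te_k\in D(t)[s_k]$, so the jump costs at most $2t$.

Therefore $\delta_t\to\delta_0$ pointwise. The complete geodesic space $X_0$ inherits the CAT(0) four-point condition from the $X_t$, and is CAT(0) [BH, II.1.11 and II.3.9].

Finally, let $u,u'\in|\omega|\subset X_0$. Representatives of these points in pieces of $\omega$ lie within $t$ of $|\omega|\subset X_t$. Join the nearby points by a geodesic in $|\omega|\subset X_t$, and apply $\rho$. This gives paths in $|\omega|\subset X_0$ whose endpoints tend to $u,u'$ and whose lengths tend to the distance between $u$ and $u'$. They converge to the geodesic $[u,u']$. Since $|\omega|$ is closed, it is convex. ∎

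### 4.6. The finite quotient

Let $\Sigma$ be the link of the apex of $X_0$. It is CAT(1), and sheets give $\pi$-convex subcomplexes of it. Let $F\subset\Sigma$ be the set, possibly empty, where $x_{k-1}=0$. The argument for (2), applied with $t=0$, gives two cases.

- If $x_{k-1}=0$, then $x$ is supported on $[i,k-2]$ and $A(x)=[k,n]$. So $E$ fixes $F$ pointwise. Every sheet contains $F$, except possibly faces with label $f_j$ for $j\le k-2$, and those lie inside $F$.
- If $x_{k-1}>0$, then the stabilizer of $[1,x]$ lies in one of the finite groups $V_m$.

By (Q4), there is therefore a constant $L_0$, valid for all $i<k$, with the following property.

> **(∗∗)** If a geodesic of length $<\pi$ in $\Sigma\setminus F$ joins $[g,x]$ to $[g',x']$, then $|g^{-1}g'|\le L_0$.

Let $\ell$ bound the word lengths of the elements of all the $V_m$. Apply Lemma 6 with $L=\max(2L_0,2\ell+2)$. Let $M$ be generated by the squares of elements of $M_0$. It is normal in $E$, and has finite index because $M_0$ is finitely generated. Put
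$$H^k=E/M,$$
with the wall system of Lemma 1. This group covers $G_{[k,n]}$.

**Property (b).** Each $V_m$ embeds in $H^k$, and distinct walls meeting $V_m$ lie in distinct $M_0$-orbits. So (b) follows from (E1).

**Property (a).** Both $H$ and, if $k<n$, $W_{[k,k+1]}$ embed, so the type is correct. Equation (E3) persists in $H^k$ because $L\ge2\ell+2$.

Suppose that $h\in H$ lies in $\mu E_{[k,j]}$ for some $\mu\in M$. The faces given by $E_{[k,j]}$ and $\mu E_{[k,j]}$ have pieces within distance $\ell$, so they coincide. By (E2), $h\in H_{[k+1,j]}$. Now (Q1) shows that $H^k$ is a string C-group.

**Property (c).** The space $X^i_k(H^k,0)$ is the cone over $M\backslash\Sigma$. Geodesics of $M\backslash\Sigma$ lift, cell by cell, to geodesics of $\Sigma$. Take two geodesics of length $<\pi$ in $M\backslash\Sigma$ with the same endpoints.

Suppose first that one of them meets the image of $F$. Lift the other to a geodesic $[u,u']$. Lift the two halves of the first, starting from $u$ and from $u'$. These lifts meet, because $M$ fixes $F$ pointwise. Together they form a shortest path from $u$ to $u'$, which must be $[u,u']$.

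Suppose instead that neither meets the image of $F$. Lift both from one point, and let the lifts end at $[g,x]$ and $[\mu g,x]$, with $\mu\in M$. By (∗∗), $|g^{-1}\mu g|\le2L_0$. So $\mu=1$, and the lifts coincide.

In both cases the two geodesics are equal. By (Q4), $M\backslash\Sigma$ is CAT(1), so its cone is CAT(0).

The preimage in $\Sigma$ of a sheet of $H^k$ is $\bigcup_{\mu\in M'}|\mu\omega|$, where $M'=M_0$ for a wall and $M'=M$ for a face. It suffices to show that this union is $\pi$-convex. If $|\omega|\subseteq F$, the union is $|\omega|$ itself. Otherwise every member of the union contains $F$.

Consider a geodesic of length $<\pi$ between points of two members. If it meets $F$, each of its two parts lies in the corresponding member. If it avoids $F$, then (∗∗) and Lemma 6 show that the two members coincide, and the geodesic lies in that member.

This proves Proposition 2, and with it Theorem A. ∎

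## 5. Proof of Theorem B

Let $G$ be the permutation group that $W$ induces on the disjoint union of $\mathcal T$ and the flag set of $\mathcal Q$. Apply Proposition 2, and put $R=H^1$ and $H=H^2$.

Take $\bar E$ and $\bar Y$ from the last step, $k=1$. If there is a cusp, choose $\nu$ divisible by $|R|$. We then have surjections
$$W\to\bar E\to R\to G.$$
Let $U\le\bar E$ be the stabilizer of a point of $\mathcal T$. By Lemma 5, the kernel of $\bar E\to R$ contains a torsion-free finite-index normal subgroup $M$ of $\bar E$. Note that $M\le U$.

**Step 1. The group $M$ is non-elementary and normalizes no nontrivial finite subgroup of $\bar E$.**

Since $W$ is neither finite nor affine, we have $2\le d<n$. The chamber $D$ is a $d$-simplex with facets $D[s_1],\dots,D[s_{d+1}]$. None of $s_1,\dots,s_{d+1}$ lies in its stabilizer $H_{[d+2,n]}$. So $\bar Y$ has no free faces.

Geodesics therefore extend through every point of the polyhedral part, by the local argument of [BH, II.5.10]. They also extend in the Riemannian part of the filled cusps. They extend through cone points, because the tori have injectivity radius $\ge\pi$. So every geodesic segment extends to a line. Since $d\ge2$, the boundary of $\bar Y$ is infinite, and $M$ is non-elementary.

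Let $K$ be a finite subgroup normalized by $M$. Its fixed set is nonempty, closed, convex and $M$-invariant. The distance to this set is a bounded convex function, so it is constant on lines, and hence is zero. Thus $K$ lies in the kernel of the action on $\bar Y$.

That kernel is contained in $H$, so it maps injectively to a normal subgroup of $R$ inside $R_{[2,n]}$. By property (a), a normal subgroup of $R$ inside $R_{[j+1,n]}$ lies inside $R_{[j+2,n]}$. So the kernel is trivial.

**Step 2. There are subgroups $N\le M$ of arbitrarily large finite index whose normalizer in $\bar E$ is exactly $U$.**

Take $x\in M$ as in (Q7). As $g$ ranges over representatives of $\bar E/M$, no two of the elements $gxg^{-1}$ have nonzero powers that are conjugate in $M$. Apply (Q8) to $M$. For every $r\ge2$ we obtain a finite-index subgroup $N'\lhd M$ such that, for all $g\in\bar E$,
$$\text{the order of }gxg^{-1}\text{ modulo }N'\text{ is }\begin{cases}cr&\text{if }g\in U,\\ c&\text{if }g\notin U.\end{cases}\tag{4}$$

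Put $N=\bigcap_{u\in U}uN'u^{-1}$. It has finite index, at least $r$, and is normalized by $U$. The order of $gxg^{-1}$ modulo $N$ is the least common multiple of the orders of the elements $u^{-1}gxg^{-1}u$ modulo $N'$. So (4) holds for $N$ as well. If $g$ normalizes $N$, then $x$ and $gxg^{-1}$ have the same order modulo $N$, which forces $g\in U$.

**Step 3. The $W$-set $\mathcal P=N\backslash\bar E$ is the flag set of a polytope with the required properties.**

It maps equivariantly onto $R$, the flag set of a regular polytope of type $\mathbf p$. So no $s_j$ or $s_js_l$ ($j\ne l$) has a fixed point, and every $\langle s_j,s_{j+1}\rangle$-orbit has $2p_j$ points. Since $H$ embeds in $R$, the map is injective on each $W_{[2,n]}$-orbit.

We check the condition of (Q2), which is trivial for $a=1$. Let $a\ge2$, and suppose that $\Phi,\Psi\in\mathcal P$ lie in the same $W_{[1,b]}$-orbit and the same $W_{[a,n]}$-orbit. By the intersection property of $R$, there is $w\in W_{[a,b]}$ such that $\Phi w$ and $\Psi$ have the same image in $R$. They lie in one $W_{[2,n]}$-orbit, so $\Phi w=\Psi$.

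Thus $\mathcal P$ is the flag set of a finite polytope of Schläfli type $\mathbf p$. It covers $\mathcal Q$ because $R$ does. By Step 2 its automorphism group is $U/N$, so its symmetry type graph is $U\backslash\bar E\cong\mathcal T$. Letting $r$ grow gives infinitely many such polytopes. ∎

**Sharpness.** Theorem B fails for every excluded $\mathbf p$.

- If $W$ is finite, there are only finitely many polytopes of type $\mathbf p$.
- If all $p_j\ge3$ and $W$ is affine, then $W$ contains a point reflection, which normalizes every subgroup of the translation lattice $\Lambda$. So $\Lambda\backslash W$ is not the symmetry type graph of a polytope of type $\mathbf p$.
- If $p_j=2$, the flag stabilizer of any polytope of type $\mathbf p$ splits along $W=W_{[1,j]}\times W_{[j+1,n]}$, because the two factors change disjoint sets of ranks. Its normalizer then splits too, so the polytope is not chiral.
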